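\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\bS{{\bf S}}
\def\bT{{\bf T}}
\def\bR{{\bf R}}
\def\vol{{\rm vol}}
\def\hH{\widehat{H}^0}
\newcommand{\pf}[1]{\noindent{\bf Proof of #1.}\par\nobreak\smallskip\noindent}

\begin{document}
\title{Characterising arithmetic approximable algebras.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen introduced approximable algebras in order to prove an arithmetic Fujita
theorem, and Maclean showed that they come from infinite divisors. We
characterise and classify their arithmetic counterparts. Our objects are
sequences of subsets $S_m$ of a field $F$ of characteristic zero which are
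closed under multiplication and approximately closed under addition. No
variety, lattice or norm is given. Put $n=1+{\rm trdeg}_\Q F$. We prove that
Fujita approximation holds for such a sequence if and only if $n$ and
$\liminf m^{-n}\log|S_m|$ are finite, and that this happens if and only if $F$
is finitely generated and the $S_m$ consist of small sections of the multiples
of an infinite arithmetic divisor of finite degree. Up to asymptotic
equivalence, these sequences are in bijection with nef and big arithmetic
b-divisors.
\end{abstract}
\maketitle

\section{Introduction}
Arakelov geometry has its own Fujita approximation theorem, due independently
to Chen \cite{Chen} and Yuan \cite{Yuan1}. The place of the section ring is
taken by the finite sets $\hH(X,m\overline L)$ of integral sections whose
supremum norm is at most $1$.

\begin{thm}[Chen, Yuan]
Let $\overline L$ be a big hermitian line bundle on a projective arithmetic
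variety $X$ of absolute dimension $n$. The limit
\[\vol(\overline L)=\lim_{m\to\infty}\frac{n!\,\log|\hH(X,m\overline L)|}{m^n}\]
exists. For every $\epsilon>0$, the pull-back of $\overline L$ to some
birational model is a sum $\overline A+\overline E$ of hermitian $\Q$-line
bundles with $\overline A$ ample, $\overline E$ effective and
$\vol(\overline A)\geq\vol(\overline L)-\epsilon$.
\end{thm}

Chen's proof isolates the class of {\it approximable} graded algebras over a
field, whose graded pieces are almost filled by finitely generated subalgebras.
He asked whether they all come from big line bundles. Maclean found a
counterexample \cite{M1}. She then proved that, over an algebraically closed
field of characteristic zero, an approximable algebra always lies in the
section ring of an infinite divisor $\sum a_iD_i$ \cite{M2}, and that over $\C$
the numerical class of this divisor converges \cite{M3}.

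These results concern vector spaces. The objects counted in the arithmetic
theorem are finite sets, which are not closed under addition. Their growth has
been studied in increasing generality by Yuan \cite{Yuan1,Yuan2}, Moriwaki
\cite{Mor1}, Boucksom and Chen \cite{BC}, Chen and Ikoma \cite{CI} and Yuan and
Zhang \cite{YZ}. In these works, and in \cite{Chen}, one starts from a linear
series or from an algebra already assumed to be approximable, equipped with
norms or filtrations. We ask the inverse question. Which abstract systems of
finite sets satisfy Fujita approximation, and do they all come from Arakelov
geometry? We will answer it for the following objects.

\begin{defn}\label{defalg}
An {\bf arithmetic algebra} is a sequence $\bS=(S_m)_{m\geq1}$ of subsets of a
field of characteristic zero, each containing $0$, such that
\begin{enumerate}
\item $S_m\neq\{0\}$ for all large $m$,
\item $S_aS_b\subset S_{a+b}$ for all $a,b$,
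\item for some $c\geq 1$ and some non-zero $e\in S_c$ we have
$e(s\pm s')\in S_{m+c}$ whenever $s,s'\in S_m$.
\end{enumerate}
Its {\bf fraction field} $F$ is the set of quotients $s/s'$ with $s,s'$ in the
same $S_m$ and $s'\neq0$. Its {\bf dimension} is
$n(\bS)=1+{\rm trdeg}_\Q F$, which may be infinite.
\end{defn}

The unit balls of any graded domain of characteristic zero with
submultiplicative norms form an arithmetic algebra, provided that every large
degree contains a non-zero element of norm $<1$. Indeed, any non-zero
homogeneous $e$ of positive degree and norm at most $1/2$ will do. The graded
pieces may have infinite rank. In general, however, the $S_m$ are not assumed to
be convex in any sense.

After replacing $S_m$ by $\tau^{-m}S_m$ for a suitable $\tau$ we may assume that
$S_m\subset F$ (see Section 2). We then call $\bS$ an arithmetic algebra
{\it of $F$}.

For a finite set $A$, let $A^k$ be the set of products of $k$ elements of $A$,
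and let $\langle A\rangle_k$ be the set of sums of subsets of $A^k$. The
following is the counterpart of Chen's definition.

\begin{defn}
An arithmetic algebra is {\bf approximable} if all the $S_m$ are finite and,
for every $\epsilon>0$ and all sufficiently large $p$,
\[\liminf_{k\to\infty}\frac{\log|\langle S_p\rangle_k|}{\log|S_{kp}|}
\geq1-\epsilon .\]
\end{defn}

Suppose that $F$ is finitely generated and that $n=1+{\rm trdeg}_\Q F$. A
{\it model} of $F$ is a normal projective scheme $X$ over $\Z$ with function
field $F$ and smooth generic fibre. Fix an ample polarisation $H$ of $X$, as in
Section 2, and let $h_H(\Gamma)>0$ be the height of a prime divisor $\Gamma$. An
{\it infinite arithmetic divisor} is a pair $D=(\sum_ia_i\Gamma_i,\,g)$, where
the $\Gamma_i$ are horizontal or vertical prime divisors, the $a_i$ are
non-negative real numbers and $g:X(\C)\to[0,\infty]$ is measurable. Its degree is
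\[\deg_HD=\sum_ia_ih_H(\Gamma_i)+\int_{X(\C)}g\,c_1(H)^{n-1}.\]
The set $\hH(X,mD)$ consists of $0$ and of those $f\in F^*$ such that
${\rm div}(f)+m\sum a_i\Gamma_i\geq0$ and $\log|f|\leq mg$ almost everywhere.
Our first theorem is the characterisation.

\begin{thm}\label{main}
Let $\bS$ be an arithmetic algebra of a field $F$ and put $n=n(\bS)$. The
following conditions are equivalent.
\begin{enumerate}
\item $\bS$ is approximable.
\item $n$ is finite and $\liminf_m m^{-n}\log|S_m|<\infty$.
\item $F$ is finitely generated, and on some (equivalently, on every) polarised
model $(X,H)$ there is an infinite arithmetic divisor $D$ with
$\deg_HD<\infty$ such that $S_m\subset\hH(X,mD)$ for all $m$.
\end{enumerate}
When they hold, the limit $\vol(\bS)=\lim_m n!\,m^{-n}\log|S_m|$ exists and is
finite and positive, and there is an integer $q$ such that
\[n!\,\log|S_m|\leq\vol(\bS)\,(m+q)^n\qquad\mbox{for all }m.\]
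\end{thm}

The divisor in (3) may have many more small sections than $\bS$. To recover
$\bS$ itself we must use all models at once. We regard an arithmetic divisor as
a function on the divisorial valuations and the complex embeddings of $F$.

\begin{defn}\label{defb}
A {\bf nef and big arithmetic b-divisor} is a function $P=\sup_jP_j$, where
$P_1\leq P_2\leq\cdots$ are nef and big arithmetic $\Q$-divisors on models of
$F$ whose self-intersections $P_j^n$ are bounded. Two such functions are
identified if they differ only on a null set of complex embeddings. We put
$\vol(P)=\lim_jP_j^n$.
\end{defn}

We will see that $\vol(P)$ does not depend on the sequence. There is a natural
construction in each direction, namely
\[P(\bS)=\sup_{m}\ \sup_{s\in S_m\setminus0}\frac{\log|s|}m,\qquad
\bR(P)_m=\{f\in F^*\ |\ \log|f|\leq mP\}\cup\{0\}.\]
Two approximable algebras of $F$ are {\it asymptotically equivalent} if they lie
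in a common approximable algebra of $F$ and all three have the same volume. Our
second theorem is the classification.

\begin{thm}\label{class}
Let $F$ be a finitely generated field of characteristic zero. The map
$\bS\mapsto P(\bS)$ induces a volume-preserving bijection from asymptotic
equivalence classes of approximable algebras of $F$ to nef and big arithmetic
b-divisors. The algebra $\bR(P)$ is the largest member of the class
corresponding to $P$. Moreover, for approximable algebras $\bS\subset\bT$ of $F$
the following are equivalent.
\begin{enumerate}[(a)]
\item $\vol(\bS)=\vol(\bT)$.
\item $P(\bS)=P(\bT)$.
\item For all $p$, all $t\in T_p$, all $\delta>0$ and all large $N$, there are
an integer $a\leq\delta N$ and a non-zero $u\in S_a$ with $ut^N\in S_{a+pN}$.
\end{enumerate}
\end{thm}

In particular, the growth condition (2) alone produces the missing linear
structure. The set $\bR(P(\bS))_m$ is the unit ball of a normed lattice, it
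contains $S_m$, and it is larger only by a factor $\exp(o(m^n))$. The
equivalence of (a) and (c) is an analogue of the theorem of Rees \cite{Rees} on
multiplicities and integral closure.

Our plan follows \cite{M2}: we construct a variety from the fraction field, and
then a divisor from the poles of the $S_m$. Newton-Okounkov bodies for
valuations with finite residue field are due to Yuan \cite{Yuan1}, and
Proposition \ref{limit} below extends to all arithmetic algebras a formula that
he proved for hermitian line bundles in \cite{Yuan2}. The use of b-divisors and
of the Diskant inequality is taken from the geometric theory of \cite{BFJ} and
\cite{DF}. The passage between abstract finite sets and intersection numbers
rests on two opposite inequalities, Propositions \ref{effective} and
\ref{sandwich}.

\section{Notation and preliminary results.}
We begin with some direct consequences of Definition \ref{defalg}. The letters
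$e$ and $c$ will always have the meaning given there.

\begin{lemma}\label{elem}
Let $\bS$ be an arithmetic algebra with fraction field $F$.
\begin{enumerate}
\item $F$ is a field. For every finite set $A\subset F$ there are $q$ and a
non-zero $s\in S_q$ such that $sA\subset S_q$.
\item If $x$ is a signed sum of at most $2^j$ elements of $S_m$, repetitions
being allowed, then $e^{j+1}x\in S_{m+(j+1)c}$.
\item There is an $m_0$ such that $|S_a|\leq|S_b|$ whenever $b\geq a+m_0$.
\end{enumerate}
\end{lemma}
\pf{Lemma \ref{elem}}
For (1), use the identity $s/t\pm s'/t'=e(st'\pm s't)/(ett')$, and clear
denominators by taking their product. For (2), note that $\pm es\in S_{m+c}$ for
$s\in S_m$, and then add the terms in pairs $j$ times. For (3), multiply by a
non-zero element of $S_{b-a}$. \qed

\medskip
If $s_0\in S_a$ and $s_1\in S_{a+1}$ are non-zero and $\tau=s_1/s_0$, then
$\tau^{-m}s=ss_0^m/s_1^m$ lies in $F$ for all $s\in S_m$. This is the
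normalisation mentioned in the introduction.

Now let $F$ be finitely generated, with $n=1+{\rm trdeg}_\Q F$. Models exist by
resolution of singularities in characteristic zero, and any two are dominated
by a third. An {\it arithmetic divisor} will mean a $\Q$-Cartier $\Q$-divisor on
a model together with a continuous Green function, as in \cite{Mor2,Ikoma}. We
identify it with its pull-backs. Green functions are normalised so that the
principal divisor of $f$ is $({\rm div}f,-\log|f|)$. An arithmetic divisor is
{\it smooth} if its Green function is of class $C^\infty$. It is {\it nef} if it
is relatively nef, its Green function is plurisubharmonic, and all algebraic
points have non-negative height.

Let $\mathcal V$ be the set of valuations ${\rm ord}_\Gamma$, for $\Gamma$ a
prime divisor on a model, and let $\Sigma$ be the set of embeddings $F\to\C$.
For every model $X$, the set $\Sigma$ has full measure in $X(\C)$. An arithmetic
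divisor defines a function on $\mathcal V\sqcup\Sigma$, given by its
multiplicities and its Green function. For $f\in F^*$ we write $\log|f|$ for the
function
\[\Gamma\mapsto-{\rm ord}_\Gamma f,\qquad\sigma\mapsto\log|\sigma(f)|,\]
which is the principal divisor of $1/f$. Inequalities between functions are to
hold everywhere on $\mathcal V$ and almost everywhere on $\Sigma$. Thus an
arithmetic divisor $P$ is effective when $P\geq0$, and its set $\hH(P)$ of small
sections consists of $0$ and the $f$ with $\log|f|\leq P$. It is {\it big} if
\[\vol(P)=\limsup_m n!\,m^{-n}\log|\hH(mP)|\]
is positive, and {\it pseudo-effective} if its sum with every big divisor is
big. We write $Q\preceq P$ when $P-Q$ is pseudo-effective. Effective, principal
and big divisors are pseudo-effective.

A {\it polarisation} of $X$ is a smooth nef and big arithmetic divisor $H$ on
$X$, with ample underlying divisor and positive curvature, such that the height
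$h_H(\Gamma)=(H^{n-1}|\Gamma)$ of every prime divisor is positive. An example is
a hyperplane section with the Fubini-Study Green function plus $1$.

We will use the following known results. Items (I) and (II) are in
\cite[\S6.4]{Mor2} and \cite[\S2]{Ikoma}. Item (III) is the arithmetic
Khovanskii-Teissier inequality \cite[\S2]{Ikoma}, and (IV) is the arithmetic
Diskant inequality \cite[Theorem A]{Ikoma}. Item (V) combines the induction and
projection formulae for heights \cite{BGS}, and (VI) is Richberg's
regularisation, see \cite[Theorem 4.6]{Mor2}.

\begin{lemma}\label{facts}\
\begin{enumerate}[(I)]
\item The intersection product of $n$ nef arithmetic divisors is symmetric,
multilinear, non-negative and independent of the model. It is increasing in
each variable for $\preceq$.
\item If $P$ is nef then $\vol(P)=P^n$.
\item If $P,Q$ are nef then $(P\cdot Q^{n-1})^n\geq (P^n)(Q^n)^{n-1}$.
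\item Suppose that $d=n-1\geq1$ and that $P,Q$ are nef and big. Put
$x=P\cdot Q^d$ and $s=\sup\{t\ |\ tP\preceq Q\}$. Then
\[0\leq\left(x^{1/d}-s(P^n)^{1/d}\right)^n\leq x^{n/d}-(Q^n)(P^n)^{1/d}.\]
\item Let $A_2,\ldots,A_n$ be smooth and nef on $X$, and let $P$ be nef on any
model. Then
\[P\cdot A_2\cdots A_n=\sum_{\Gamma\subset X}P(\Gamma)\,(A_2\cdots A_n|\Gamma)
+\int_{X(\C)}P\,c_1(A_2)\cdots c_1(A_n).\]
The sum is over the prime divisors of $X$, and the weights
$(A_2\cdots A_n|\Gamma)$ are non-negative.
\item Let $A$ be nef on a polarised model $(X,H)$ and let $\epsilon>0$ be
rational. There is a continuous function $0\leq\phi\leq\epsilon$ such that
$A+\epsilon H+(0,\phi)$ is smooth and nef.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{kodaira}
If $P$ is big and $E$ is any arithmetic divisor, then $mP-E$ has a non-zero
small section for all large $m$. In particular $E\preceq mP$.
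\end{lemma}
\pf{Lemma \ref{kodaira}}
Increasing $E$, we may assume that $E\geq0$ and $E+P\geq0$. The volume is
continuous \cite[\S5]{Mor2}, so $P-\epsilon E$ is big for small $\epsilon>0$.
Hence $bP-E$ has a non-zero small section $s$ for some integer $b\geq 1$. For
$0\leq r<k$, the power $s^k$ is then a small section of $(kb+r)P-E$. \qed

\section{Construction of the arithmetic variety and of the divisors $D(A)$.}
\subsection{The fraction field.}
We first show that condition (2) of Theorem \ref{main} provides a variety.

\begin{prop}\label{fg}
Let $\bS$ be an arithmetic algebra of $F$, and let $d$ be a positive integer
such that $\liminf_m m^{-d}\log|S_m|<\infty$. Then $n(\bS)\leq d$. If
$n(\bS)=d$ then $F$ is finitely generated.
\end{prop}
\pf{Proposition \ref{fg}}
Let $n$ be an integer with $1\leq n\leq n(\bS)$, and choose algebraically
independent elements $x_1,\ldots,x_{n-1}$ of $F$. Fix $q$ and $s\neq0$ with
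\[s\cdot\{1,2,x_1,\ldots,x_{n-1}\}\subset S_q.\]
Let $y_1,\ldots,y_r\in F$ be linearly independent over
$\Q(x_1,\ldots,x_{n-1})$, and choose $q'$ and $s'\neq0$ with $s'y_i\in S_{q'}$
for all $i$. The $r\binom{k+n}{n}$ elements
\[s^ks'\,y_i\,2^jx^\alpha\qquad(1\leq i\leq r,\ \ j+|\alpha|\leq k)\]
lie in $S_{qk+q'}$. Their subset sums are distinct, because binary expansions
are unique. By Lemma \ref{elem}(2), multiplication by a single power of $e$
sends all these sums into $S_{qk+O(\log k)}$. Taking
$k=\lfloor(m-\sqrt m)/q\rfloor$ and using Lemma \ref{elem}(3), we obtain
\[\liminf_m\frac{\log|S_m|}{m^n}\geq\frac{r\log2}{n!\,q^n}.\]
With $r=1$ this rules out $n=d+1$. If $n=n(\bS)=d$ it bounds $r$, since $q$ was
chosen before $r$. In that case $F$ is a finite extension of
$\Q(x_1,\ldots,x_{n-1})$. \qed

\subsection{The divisor of a finite set.}
Let $F$ be finitely generated.

\begin{defn}
For a finite set $A\subset F$ containing a non-zero element we put
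\[D(A)=\max_{a\in A\setminus0}\log|a|.\]
\end{defn}

Write $A\setminus0=\{a_0,\ldots,a_r\}$, and choose a model $X$ on which
$(a_0:\cdots:a_r)$ is a morphism $\pi:X\to\mathbb P^r_\Z$. Then
$D(A)-\log|a_0|$ is the pull-back of the hyperplane $z_0=0$ with the Green
function $\max_i\log|z_i/z_0|$. Hence $D(A)$ is a nef arithmetic divisor. We have
$D(AA')=D(A)+D(A')$, where $AA'$ is the set of products, and
$D(\{1,2\})=(0,\log2)$.

A small section of $kD(A)$ need not be a polynomial in the elements of $A$. The
next result says that its high powers, up to a fixed factor, are short sums of
monomials. The analytic step is a standard extension argument, compare
\cite{Zhang} and the appendix to \cite{Bost}.

\begin{lemma}\label{short}
Suppose that the quotients $a_i/a_0$ generate $F$, and let $f\in\hH(kD(A))$.
There are $u\in F^*$ and $b\geq0$ with the following property. For every
$\epsilon>0$ and all large $N$, the element $uf^N$ is a signed sum of at most
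$2^{\epsilon N}$ elements of $A^{b+kN}$.
\end{lemma}
\pf{Lemma \ref{short}}
Consider the graded ring
\[R=\Z[a_0t,\ldots,a_rt]=\Z[z_0,\ldots,z_r]/I\subset F[t].\]
The sheaf $\pi_*\mathcal O_X$ is coherent, so the section ring of
$\pi^*\mathcal O(1)$, viewed in $F[t]$, is a finite graded $R$-module. It
contains $ft^k$, and it lies in the fraction field $F(t)$ of $R$. There is
therefore a non-zero homogeneous element $ut^b\in R$ such that
\[h_N=uf^Nt^{d_N}\in R\qquad\mbox{for all $N$, where }d_N=b+kN.\]
It suffices to represent $h_N$ by an integral form of degree $d_N$ whose
{\it length}, the sum of the absolute values of its coefficients, is at most
$2^{\epsilon N}$.

We first find a real form of small length. Let $V\subset\C^{r+1}$ be the cone
defined by $I$. The ring $R\otimes\C$ is reduced. The points of $V$ given by
embeddings $F(t)\to\C$ are dense, and at these points
$|ft^k|\leq\max_i|z_i|^k$. It follows that the functions $h_N$ are bounded on
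$V\cap\mathbb D$ independently of $N$, where $\mathbb D$ is the open unit
polydisc.

By Cartan's Theorem B, restriction
$\mathcal O(\mathbb D)\to\mathcal O(V\cap\mathbb D)$ is a surjection of
Fr\'echet spaces, and so it is open. Given $0<\rho<1$, each $h_N$ thus extends
to a holomorphic function on $\mathbb D$ which is bounded on $\rho\mathbb D$ by
a constant $C_\rho$ independent of $N$. Since $V$ is a cone, the homogeneous
part of degree $d_N$ of this extension also restricts to $h_N$. By Cauchy's
inequalities its coefficients are at most $C_\rho\rho^{-d_N}$ in absolute value.
Taking real parts of the coefficients gives a real form $G_N$, with the same
bound, which represents $h_N$ in $R\otimes\R$.

We now round $G_N$. Let $G'_N$ be any integral form of degree $d_N$ representing
$h_N$, and fix finitely many homogeneous generators of $I$. The difference
$G_N-G'_N$ is a real linear combination of $O(d_N^r)$ products of a generator
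and a monomial, and these products have bounded length. Subtract from $G_N$ the
same combination with each coefficient replaced by its fractional part. The
result is an integral form representing $h_N$, of length
$O(d_N^r\rho^{-d_N})$. We conclude by choosing $\rho$ with
$\rho^{-k}<2^\epsilon$. \qed

\section{Multivaluations with finite residue field and their convex bodies.}
In this section $F$ is finitely generated and $n=1+{\rm trdeg}_\Q F$.

\subsection{Counting by valuations.}
Choose a smooth $\Z$-scheme of finite type with function field $F$. A closed
point of its generic fibre spreads out over a localisation of the integers of a
number field, and a number field has infinitely many primes of degree one. The
scheme therefore has a closed point with residue field $\mathbb F_\ell$ for some
prime $\ell$. The local ring at this point is regular of dimension $n$. Taking
successive orders of vanishing along the flag cut out by a regular system of
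parameters, we obtain a surjective valuation
\[\nu:F^*\to\Z^n,\]
where $\Z^n$ has the lexicographic order. Its residue field is
$\mathbb F_\ell$. We fix $\nu$ from now on.

\begin{lemma}\label{count}\
\begin{enumerate}
\item Let $A\subset F$, and let $W$ be the set of values $\nu(a-a')$ for
distinct $a,a'\in A$. If $W$ is finite then $|A|\leq\ell^{|W|}$.
\item If $f_1,\ldots,f_N\in F^*$ have distinct valuations, then the $\ell^N$
sums $\sum c_if_i$ with $c_i\in\{0,\ldots,\ell-1\}$ are distinct.
\end{enumerate}
\end{lemma}
\pf{Lemma \ref{count}}
Part (1) is clear if $W$ is empty. Otherwise let $\gamma=\min W$. The group
$\{\nu\geq\gamma\}/\{\nu>\gamma\}$ has $\ell$ elements, so $A$ meets at most
$\ell$ cosets of $\{\nu>\gamma\}$. Within each coset the value $\gamma$ no
longer occurs, and we apply induction on $|W|$.

For (2), a non-zero integer of absolute value less than $\ell$ has valuation
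$0$. The difference of two of the sums is thus a non-empty sum of terms with
distinct valuations, and cannot vanish. \qed

\subsection{The Newton-Okounkov body of an arithmetic algebra.}
\begin{defn}
For an arithmetic algebra $\bS$ of $F$, put $W_m=\nu(S_m\setminus0)$. The
Newton-Okounkov body $\Delta(\bS)$ is the closure of $\bigcup_mW_m/m$ in $\R^n$.
\end{defn}

We have $W_a+W_b\subset W_{a+b}$. The semigroup $\bigcup_m\{m\}\times W_m$
generates $\Z^{n+1}$ as a group, because $F$ is the fraction field of $\bS$ and
$W_m$ is non-empty for large $m$. The theory of such semigroups, for which see
\cite{KK} and \cite[Propositions 2.1 and 3.1]{LM}, gives the following.

\begin{lemma}\label{semigroup}
The set $\Delta(\bS)$ is convex with non-empty interior, and
$\lim_m|W_m|/m^n=\vol\,\Delta(\bS)\in(0,\infty]$. If this volume is finite then
$\Delta(\bS)$ is compact, and for every $\epsilon>0$ and all large $p$ the
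$k$-fold sumsets $k*W_p$ satisfy
\[\liminf_k\frac{|k*W_p|}{(kp)^n}\geq\vol\,\Delta(\bS)-\epsilon.\]
\end{lemma}

When $\Delta(\bS)$ is bounded, an integral shear puts us in the setting of
\cite{LM}. The unbounded case follows by passing to finitely generated
subsemigroups.

\begin{prop}\label{limit}
For every arithmetic algebra $\bS$ of $F$ we have
\[\lim_{m\to\infty}\frac{\log|S_m|}{m^n}=\log\ell\cdot\vol\,\Delta(\bS)
\in(0,\infty].\]
If this limit is finite then $\bS$ is approximable.
\end{prop}
\pf{Proposition \ref{limit}}
Suppose that $\Delta(\bS)$ has finite volume. Each $W_m$ is then finite. Since
$e(S_m-S_m)\subset S_{m+c}$, Lemma \ref{count}(1) gives
\[\log|S_m|\leq|W_{m+c}|\log\ell.\]
This proves the upper bound, and shows that every $S_m$ is finite.

For the lower bound we allow the volume to be infinite. Fix
$0<v<\vol\,\Delta(\bS)$. For large $k$ there are $N=\lceil vk^n\rceil$ elements
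of $S_k$ with distinct valuations. Lemma \ref{count}(2) yields $\ell^N$ distinct
sums, each of at most $\ell N$ elements of $S_k$. One power of $e$ sends them
all into $S_{k+O(\log k)}$. Taking $k=\lfloor m-\sqrt m\rfloor$ and using Lemma
\ref{elem}(3) gives $\liminf m^{-n}\log|S_m|\geq v\log\ell$. The formula follows.

Assume again that the volume is finite. Choose $q$ and $s\neq0$ with
$s,2s,\ldots,(\ell-1)s\in S_q$, and let $p$ be large. For each
$\gamma\in k*W_{p-q}$ choose $f_\gamma\in(S_{p-q})^k$ of valuation $\gamma$. The
elements $js^kf_\gamma$ with $1\leq j<\ell$ belong to $(S_p)^k$. By Lemma
\ref{count}(2),
\[\log|\langle S_p\rangle_k|\geq|k*W_{p-q}|\log\ell.\]
Lemma \ref{semigroup} and the formula just proved now show that $\bS$ is
approximable. \qed

\medskip
We write $\vol(\bS)=n!\,\log\ell\cdot\vol\,\Delta(\bS)$, in agreement with
Theorem \ref{main}.

\subsection{The size of a finite set.}
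Fix a finite set $U\subset F^*$ which contains $1$, generates $F$, and satisfies
$\{0,1\}^n\subset\nu(U)$. Put
\[A_0=U\cup2U,\qquad D_0=D(A_0)=D(U)+(0,\log2).\]
Suppose that $P$ is an arithmetic divisor with $P\geq D_0+\log|s|$ for some
$s\in F^*$. Then the sets $\hH(kP)$ form an arithmetic algebra of $F$, with
$e=s$ and $c=1$. If $P$ is nef, this algebra has volume $P^n$ by (II).

We can now bound the size of an arbitrary finite set by an intersection number,
with no error term depending on the model on which $D(A)$ lives.

\begin{prop}\label{effective}
Every finite set $A\subset F$ containing a non-zero element satisfies
\[n!\,\log|A|\leq(D(A)+D_0)^n.\]
\end{prop}
\pf{Proposition \ref{effective}}
Put $P=D(A)+D_0$, and let $\bT$ be the arithmetic algebra $T_k=\hH(kP)$. For
$a,a'\in A$ and $u\in U$, the triangle inequality gives $(a-a')u\in T_1$. Let
$W$ be as in Lemma \ref{count}(1). The convex set $\Delta(\bT)$ contains
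$W+\{0,1\}^n$, so it contains the $|W|$ unit cubes $\gamma+[0,1]^n$ with
$\gamma\in W$. These cubes have disjoint interiors. Therefore
\[\log|A|\leq|W|\log\ell\leq\log\ell\cdot\vol\,\Delta(\bT)=P^n/n!,\]
as required. \qed

\section{The infinite divisor of an approximable algebra.}
We next bound intersection numbers in terms of the growth of $\bS$.

\begin{prop}\label{sandwich}
Let $\bS$ be an arithmetic algebra of a finitely generated field $F$, with
$\vol(\bS)<\infty$. There is an integer $q$ such that, whenever $S_m\neq\{0\}$,
\[n!\,\log|S_m|\leq D(S_{m+q})^n\leq\vol(\bS)\,(m+q)^n.\]
In particular $\vol(\bS)=\lim_mD(S_m)^n/m^n$.
\end{prop}
\pf{Proposition \ref{sandwich}}
Choose $q$ and $s\neq0$ with $sA_0\subset S_q$. Put $p=m+q$ and $A=S_p$, which
is a finite set by Proposition \ref{limit}. We have
\[D(A)\geq D(S_m)+D_0+\log|s|,\]
so the first inequality follows from Proposition \ref{effective} and (I).

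The set $A$ contains a non-zero multiple of $A_0$. Hence its quotients generate
$F$, and the sets $T_k=\hH(kD(A))$ form an arithmetic algebra $\bT$ of $F$ of
volume $D(A)^n$. The second inequality will follow from the inclusion
$\Delta(\bT)\subset p\,\Delta(\bS)$.

To prove this inclusion, take a non-zero $f\in T_k$, and let $u$ and $b$ be
given by Lemma \ref{short}. Fix $\epsilon>0$ and put
$j=\lceil\epsilon N\rceil+1$. For large $N$, Lemmas \ref{short} and
\ref{elem}(2) give
\[e^juf^N\in S_{p(b+kN)+jc}.\]
Applying $\nu$, dividing by the degree and letting $N\to\infty$, we find that
\[\frac{\epsilon\nu(e)+\nu(f)}{pk+\epsilon c}\in\Delta(\bS).\]
As $\epsilon\to0$ this gives $\nu(f)/k\in p\,\Delta(\bS)$. \qed

\medskip
For a nef and big arithmetic b-divisor $P=\sup P_j$ and a polarised model
$(X,H)$, put
\[\deg_HP=\sum_{\Gamma\subset X}P(\Gamma)h_H(\Gamma)
+\int_{X(\C)}P\,c_1(H)^{n-1}.\]
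This makes sense because $P\geq P_1$, and $P_1$ has finitely many components on
$X$ and an integrable Green function.

\begin{lemma}\label{finitedeg}
For any nef arithmetic divisors $A_2,\ldots,A_n$, the numbers
$P_j\cdot A_2\cdots A_n$ are bounded. Moreover
$\deg_HP=\lim_jP_j\cdot H^{n-1}<\infty$.
\end{lemma}
\pf{Lemma \ref{finitedeg}}
By Lemma \ref{kodaira} there is an integer $C$ with
$A_i\preceq CP_1\preceq CP_j$ for all $i$ and $j$. Hence
$P_j\cdot A_2\cdots A_n\leq C^{n-1}P_j^n$. The second assertion follows from (V)
and monotone convergence. \qed

\begin{prop}\label{envelope}
If $\bS$ is as in Proposition \ref{sandwich}, then $P(\bS)$ is the supremum of
an increasing sequence of nef and big arithmetic divisors $P_j$ with
$\lim P_j^n=\vol(\bS)$.
\end{prop}
\pf{Proposition \ref{envelope}}
Since $(S_m)^k\subset S_{km}$, we have $D(S_m)/m\leq D(S_{km})/(km)$. The nef
divisors $P_j=D(S_{j!})/j!$, defined for large $j$, therefore increase to
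$P(\bS)$. By Proposition \ref{sandwich} the numbers $P_j^n$ tend to
$\vol(\bS)>0$, so the $P_j$ are big once finitely many terms are discarded. \qed

\medskip
We now have everything needed for the characterisation.

\medskip
\pf{Theorem \ref{main}}
$(1)\Rightarrow(2)$. Choose $p$ such that $S_p$ contains an element $a\neq0$ and
$\log|S_{kp}|\leq2\log|\langle S_p\rangle_k|$ for large $k$. The finite set
$A=a^{-1}S_p$ generates a subfield $F_1$ of $F$. Put
$d=1+{\rm trdeg}_\Q F_1$, so that $d\leq n(\bS)$. As $|A^k|$ grows at most
polynomially, for large $k$ we have
\[D(\langle A\rangle_k)\leq kD(A)+(0,\log|A^k|)
\leq k\big(D(A)+D(\{1,2\})\big).\]
Proposition \ref{effective}, applied in $F_1$, gives
$\log|\langle A\rangle_k|=O(k^d)$. Thus $\log|S_{kp}|=O(k^d)$. Proposition
\ref{fg} now shows that $n(\bS)=d$, and (2) holds.

$(2)\Rightarrow(1)$. The field $F$ is finitely generated by Proposition
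\ref{fg}, so Proposition \ref{limit} applies. Together with Proposition
\ref{sandwich}, it also gives the final assertions of the theorem.

$(2)\Rightarrow(3)$. Let $(X,H)$ be any polarised model and put $P=P(\bS)$. By
Proposition \ref{envelope} and Lemma \ref{finitedeg}, $\deg_HP$ is finite. The
negative part of $P$ is dominated by that of an arithmetic divisor, so
\[D=\Big(\sum_{\Gamma\subset X}\max(P(\Gamma),0)\,\Gamma,\ \
\max(P|_\Sigma,0)\Big)\]
has finite degree. By construction $S_m\subset\hH(X,mD)$.

$(3)\Rightarrow(2)$. Suppose that (3) holds on one polarised model. Let $A$ be a
finite subset of $S_m$ containing a non-zero element. By (V) we have
$D(A)\cdot H^{n-1}\leq m\deg_HD$. Proposition \ref{effective} and (III) then give
\[n!\,\log|A|\leq(D(A)+D_0)^n\leq
\frac{(m\deg_HD+D_0\cdot H^{n-1})^n}{(H^n)^{n-1}}.\]
This bound is independent of $A$, so $S_m$ is finite and $\log|S_m|=O(m^n)$. \qed

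\section{The algebra of small sections of a b-divisor.}
We turn to the classification. Let $F$ be finitely generated. The first step is
to show that the volume of a b-divisor is determined by its values.

\begin{prop}\label{compare}
Let $P=\sup P_j$ be as in Definition \ref{defb}. If $Q_1,\ldots,Q_n$ are nef
arithmetic divisors with $Q_i\leq P$, then
\[Q_1\cdots Q_n\leq\lim_jP_j^n.\]
In particular $\vol(P)$ depends only on $P$.
\end{prop}
\pf{Proposition \ref{compare}}
We claim that for nef $Q\leq P$ and arbitrary nef $A_2,\ldots,A_n$ we have
\begin{equation}\label{onestep}
Q\cdot A_2\cdots A_n\leq\sup_j\,P_j\cdot A_2\cdots A_n.
\end{equation}
If the $A_i$ are smooth, the measure in (V) is absolutely continuous, and
(\ref{onestep}) follows by monotone convergence.

In general, choose a polarised model $(X,H)$ carrying the $A_i$, and put
$H'=H+(0,1)$. For rational $\epsilon>0$, (VI) provides smooth nef divisors
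$A_i'$ with $A_i\preceq A_i'\preceq A_i+\epsilon H'$. Therefore
\[Q\cdot A_2\cdots A_n\leq Q\cdot A'_2\cdots A'_n\leq
\sup_j\,P_j\cdot(A_2+\epsilon H')\cdots(A_n+\epsilon H').\]
By Lemma \ref{finitedeg}, the coefficients of the powers of $\epsilon$ on the
right are bounded independently of $j$. Letting $\epsilon\to0$ proves the claim.

Applying (\ref{onestep}) to each of the $n$ factors in turn, we obtain
\[Q_1\cdots Q_n\leq\sup_{j_1,\ldots,j_n}P_{j_1}\cdots P_{j_n}.\]
By (I), the right hand side is $\lim_jP_j^n$. \qed

\begin{prop}\label{rigid}
If $Q\leq P$ are nef and big arithmetic b-divisors with the same volume, then
$Q=P$.
\end{prop}
\pf{Proposition \ref{rigid}}
Write $P=\sup P_j$ and $Q=\sup Q_j$, and let $v>0$ be the common volume. Fix a
polarised model $(X,H)$. We first show that $\deg_HQ\geq\deg_HP$. If $n=1$ both
sides equal $v$, so suppose that $n\geq2$.

The numbers $x_j=P_j\cdot Q_j^{n-1}$ are at most $v$ by Proposition
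\ref{compare}, and $\liminf x_j\geq v$ by (III). Thus $x_j$, $P_j^n$ and $Q_j^n$
all tend to $v$. By (IV), the numbers $s_j=\sup\{t\ |\ tP_j\preceq Q_j\}$ tend
to $1$. Now (I) gives
\[Q_j\cdot H^{n-1}\geq s_j\,P_j\cdot H^{n-1},\]
and in the limit $\deg_HQ\geq\deg_HP$.

Both degrees are finite, and $Q\leq P$. Since the weights $h_H(\Gamma)$ are
positive and $c_1(H)^{n-1}$ is a volume form, $P$ and $Q$ agree at every prime
divisor of $X$ and almost everywhere on $\Sigma$. The model $X$ was arbitrary,
so $P=Q$. \qed

\begin{prop}\label{realise}
For every nef and big arithmetic b-divisor $P$, the sets $\bR(P)_m$ form an
approximable algebra of $F$. Its volume is $\vol(P)$, and $P(\bR(P))=P$.
\end{prop}
\pf{Proposition \ref{realise}}
Write $P=\sup P_j$. The sets $\bR(P)_m$ are multiplicative and contain
$\hH(mP_1)$, so they are non-zero for large $m$ by Lemma \ref{kodaira}. The same
lemma gives $c\geq1$ and $e\neq0$ with
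\[\log|e|+D_0\leq cP_1\leq cP.\]
As $D_0\geq(0,\log2)$, this element satisfies condition (3) of Definition
\ref{defalg}. As $eU\subset\bR(P)_c$, the fraction field is $F$.

Let $A$ be a finite subset of $\bR(P)_m$ containing a non-zero element. The nef
divisor $D(A)+D_0+\log|e|$ is at most $(m+c)P$. Propositions \ref{effective} and
\ref{compare} give
\[n!\,\log|A|\leq(m+c)^n\,\vol(P).\]
Hence $\bR(P)$ has volume at most $\vol(P)$, and it is approximable by
Proposition \ref{limit}. It contains the small sections of the multiples of
every $P_j$, so by (II) its volume is exactly $\vol(P)$.

Finally $P(\bR(P))\leq P$ by definition. These two b-divisors have the same
volume by Proposition \ref{envelope}, and so they are equal by Proposition
\ref{rigid}. \qed

\medskip
\pf{Theorem \ref{class}}
By Theorem \ref{main} and Proposition \ref{envelope}, an approximable algebra
$\bS$ gives a nef and big arithmetic b-divisor $P(\bS)$ of the same volume. If
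$\bS\subset\bT$ then $P(\bS)\leq P(\bT)$, so (a) and (b) are equivalent by
Proposition \ref{rigid}. It follows that asymptotically equivalent algebras have
the same b-divisor.

Conversely, by Proposition \ref{realise}, every approximable algebra with
b-divisor $P$ lies in the approximable algebra $\bR(P)$, which has the same
volume. The same proposition shows that every $P$ occurs. This establishes the
bijection and the maximality of $\bR(P)$.

$(a)\Rightarrow(c)$. Let $e,c$ be as in Definition \ref{defalg} for $\bS$, and
let $e',c'$ be the corresponding data for $\bT$. Put
$b=\lfloor\delta N/2\rfloor$, and consider the map
\[S_b\times S_{b+pN}\to T_{b+pN+c'},\qquad(x,y)\mapsto e'(xt^N+y).\]
By (a), the numbers $\log|S_{b+pN}|$ and $\log|T_{b+pN+c'}|$ differ by
$o(N^n)$, whereas $\log|S_b|$ grows like a positive multiple of $N^n$. For large
$N$ there are therefore two distinct pairs with the same image. We obtain
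$(x-x')t^N=y'-y$, and necessarily $x\neq x'$. Condition (c) holds with
$u=e(x-x')$ and $a=b+c$.

$(c)\Rightarrow(a)$. For non-zero $t\in T_p$, condition (c) gives
\[\nu(u)\in a\,\Delta(\bS),\qquad\nu(u)+N\nu(t)\in(a+pN)\,\Delta(\bS).\]
Since $\Delta(\bS)$ is compact and $a\leq\delta N$, the point $\nu(t)/p$ is at
distance $O(\delta)$ from $\Delta(\bS)$. Letting $\delta\to0$ shows that
$\Delta(\bT)=\Delta(\bS)$, and (a) follows from Proposition \ref{limit}. \qed

\begin{rem}
Infinite divisors cannot be avoided, and convergence on the generic fibre is not
enough. Take $F=\Q(x)$, distinct integers $x_i\geq2$ and positive rational
numbers $a_i$ with $\sum a_i<\infty$. The divisors
\[P_j=D(\{1,2\})+D(\{1,x\})+\sum_{i\leq j}a_i\,D\big(\{1,(x-x_i)^{-1}\}\big)\]
are nef, big and increasing. Let $P$ be their supremum. The first paragraph of
the proof of Proposition \ref{realise} shows that $\bR(P)$ is an arithmetic
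algebra. Its elements have poles at infinitely many of the points of
$\mathbb P^1_\Q$.

For a polarisation $H$ of $\mathbb P^1_\Z$ of degree one, we have
$P_j\cdot H=\sum_{i\leq j}a_i\log x_i+O(1)$. By (III) and Lemma
\ref{finitedeg}, these numbers are bounded if and only if the $P_j^2$ are. Also
$\vol(\bR(P))\geq P_j^2$ for all $j$. Hence $\bR(P)$ is approximable if and only
if $\sum a_i\log x_i<\infty$, although the numerical class of
$\sum a_i[x_i]$ on the generic fibre always converges.
\end{rem}

\begin{rem}
We have proved a bound for $\log|S_m|$ from above in every degree, but no
corresponding error term from below. We do not know how to read off the rate of
convergence of $m^{-n}\log|\bR(P)_m|$ from the b-divisor $P$.
\end{rem}

\end{document}
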